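\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Physics reach of the ESSnuSB experiment with a muon-spin calibration of the electron-neutrino cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CP sensitivity of ESSnuSB is limited by the 5\% error assigned to the normalization of its signal. We show that the $\nu_e$ and $\bar\nu_e$ cross sections which enter this normalization can be measured with muons. At lowest electroweak order, a muon neutrino that produces a muon in one particular spin state has exactly the differential cross section of an electron neutrino of lower energy. The energy shift depends only on the muon momentum, and the identity holds for every nucleus and hadronic final state. On a charge-symmetric nucleus the other spin state contributes equally for neutrinos and antineutrinos. The decay asymmetry of positive muons in the near detector therefore calibrates both cross sections, with an estimated statistical error of 0.5\%. If the remaining errors allow a total of 2\% on the signal and 4\% on the background, the significance for $\delta_{\rm CP}=-90^\circ$ rises from $13\sigma$ to at least $14.8\sigma$ at 360 km. The identities are proved, while this gain is conditional on the error budget.
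\end{abstract}

\section{Introduction}

Three flavour oscillations depend on three mixing angles, two mass squared differences and the phase $\delta_{\rm CP}$. The mass hierarchy, the octant of $\theta_{23}$ and the value of $\delta_{\rm CP}$ are still open \cite{nufit}. ESSnuSB is designed to measure $\delta_{\rm CP}$ at the second oscillation maximum. Refs.~\cite{ghosh,update} found a sensitivity to maximal CP violation of $13\sigma$ at 360 km and $10\sigma$ at 540 km. The most recent status report quotes $12\sigma$ \cite{status}. Atmospheric data improve the precision at $\delta_{\rm CP}=-90^\circ$ from $7.5^\circ$ to $7.1^\circ$, but leave the discovery potential almost unchanged \cite{atm}.

The analyses of Refs.~\cite{ghosh,update,cdr,atm} take a 5\% error on the signal normalization as an input. Among the systematic errors studied, the normalization matters most for discovery \cite{overview}. It is hard to reduce because the near detector sees mainly muons, whereas the signal consists of electrons \cite{hms}. The difference between the two cross sections has been estimated in nucleon and nuclear models \cite{day,nik,diem}. Recent proposals measure it with new beams \cite{nustorm,nuscope}, or fit structure functions to near detector data of both flavours \cite{ml}.

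In this paper we derive an exact relation which converts muon events into electron events one by one, with no model or fit of the nuclear response. Its ingredients are known: the light-cone decomposition of a massive momentum \cite{ks} and the polarized lepton tensor \cite{kln,valverde}. Muon polarization has also been measured through the decay electron, both in antineutrino scattering \cite{charm} and in a water Cherenkov detector \cite{sk}. To our knowledge the relation and its use as a calibration are new. Section 2 fixes the setup and the assumptions. Section 3 contains the derivations and the resulting sensitivity, and Section 4 concludes.

\section{Calculation Details}

We adopt the configuration of Refs.~\cite{ghosh,update}: a 538 kt far detector at 360 km or 540 km, five years in each polarity, and normal hierarchy. Like those analyses, we take the shapes of the fluxes and the energy migration as known. The near water Cherenkov detector has a fiducial mass of about 0.42 kt and lies 250 m from the target \cite{cdr,overview}. No new simulation is performed.

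We assume single $W$ exchange with lepton universality, and we neglect the electron mass. Let $m$ be the muon mass and let $n=(1,\hat{\mathbf z})$ point along the beam, so that the neutrino momentum is $k=E_\nu n$. We label an outgoing lepton of momentum $k'$ by
\begin{equation}
\xi=(\kappa,\mathbf k'_\perp),\qquad \kappa=n\cdot k'=k'^0-k'_z .
\end{equation}
For a lepton of any mass, the phase space element is $d^3k'/k'^0=d\kappa\,d^2k'_\perp/\kappa\equiv d\xi$. With $q=k-k'$, the differential cross section is
\begin{equation}
\sigma(E_\nu,\xi)\equiv\frac{d\sigma}{d\xi}=\frac{1}{E_\nu}\,L_{\alpha\beta}(k,k')\,W^{\alpha\beta}(q),
\label{xs}
\end{equation}
\begin{equation}
L_{\alpha\beta}(a,b)=a_\alpha b_\beta+a_\beta b_\alpha-g_{\alpha\beta}\,a\cdot b\pm i\epsilon_{\alpha\beta\rho\tau}a^\rho b^\tau .
\end{equation}
The two signs belong to neutrinos and antineutrinos, and we mark antineutrino quantities with a bar.

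The tensor $W^{\alpha\beta}$ absorbs the couplings and the propagator. It is a sum of terms $J_X^\alpha J_X^{\beta*}$ over hadronic final states $X$, with any non-negative selection weights. We use only that it is positive semidefinite and depends on the leptons through $q$ alone. Fermi motion, multinucleon currents and hadronic final state interactions are thus all included.

For a $\mu^\mp$ with spin four-vector $s$, the second argument of $L$ in Eq.~(\ref{xs}) is replaced by \cite{kln,valverde}
\begin{equation}
k'\;\to\;\tfrac12\,(k'\mp m s).
\label{pol}
\end{equation}

\section{Results}

\subsection*{Relation between the two flavours}

For a muon of momentum $k'$ we define
\begin{equation}
\lambda=\frac{m^2}{2\kappa},\qquad K=k'-\lambda n,\qquad s=\frac{k'}{m}-\frac{m}{\kappa}\,n .
\end{equation}
Since $n^2=0$, we have $K^2=0$, and $K$ has the same $\xi$ as $k'$. It is therefore the momentum of the electron with label $\xi$. Also $s\cdot k'=0$ and $s^2=-1$, so $s$ is a spin vector. We call the muon \emph{regular} if its spin is $-s$ for $\mu^-$ or $+s$ for $\mu^+$, and \emph{flipped} in the opposite state. Our main result is that, for every target, hadronic selection, $E$ and $\xi$,
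\begin{align}
\sigma_\mu^{\rm reg}(E+\lambda,\xi)&=\sigma_e(E,\xi),
\label{main}\\
\sigma_\mu^{\rm flip}(E+\lambda,\xi)&=2\lambda\,n_\alpha n_\beta W^{\alpha\beta}(q)\;\ge\;0 ,
\label{flip}
\end{align}
and that the same equations hold for antineutrinos.

To prove this, compare an electron neutrino of energy $E$ with a muon neutrino of energy $E+\lambda$ at the same $\xi$. Their momentum transfers are the same four-vector,
\begin{equation}
(E+\lambda)n-k'=En-K=q ,
\end{equation}
so the same $W^{\alpha\beta}(q)$ appears in both reactions. The definition of $s$ gives
\begin{equation}
\tfrac12(k'+ms)=K,\qquad \tfrac12(k'-ms)=\lambda n .
\end{equation}
By Eq.~(\ref{pol}), the lepton tensor is $L(k,K)$ for the regular state and $L(k,\lambda n)$ for the flipped state. Because $L$ is bilinear, the factor $E_\nu$ in $k=E_\nu n$ cancels the $1/E_\nu$ in Eq.~(\ref{xs}). Both sides of Eq.~(\ref{main}) then equal $L_{\alpha\beta}(n,K)W^{\alpha\beta}(q)$. Equation~(\ref{flip}) follows from $L_{\alpha\beta}(n,n)=2n_\alpha n_\beta$ and the positivity of $W$. The sign of the $\epsilon$ term was never used, so the proof covers antineutrinos.

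The shift $\lambda$ does not involve the neutrino energy. It is known for each event from the muon alone. Moreover, every electron configuration with $\kappa>0$ has a muon partner, including those which a muon neutrino of the \emph{same} energy cannot reach.

As a check, take a massless pointlike left-handed target with initial momentum $p$ and final momentum $p'$. Then $L(a,b)\cdot W\propto(a\cdot p)(b\cdot p')$. With $S=2k\cdot p$ and $z=\kappa/(n\cdot p)$, the electron cross section is $d\sigma/dz=G_F^2S/\pi$. Equations~(\ref{main}) and (\ref{flip}) give
\begin{equation}
\frac{d\sigma^{\rm reg}_\mu}{dz}=\frac{G_F^2}{\pi}\Big(S-\frac{m^2}{z}\Big),\qquad
\frac{d\sigma^{\rm flip}_\mu}{dz}=\frac{G_F^2}{\pi}\,\frac{m^2(1-z)}{z},
\end{equation}
for $m^2/S\le z\le1$. Their sum integrates to $G_F^2(S-m^2)^2/(\pi S)$, the known cross section of inverse muon decay.

\subsection*{Positive muons are sufficient}

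Negative muons lose almost all their polarization when they stop in water, so we need another way to reach $\sigma_e$. Charge symmetry provides it. The isospin rotation $e^{i\pi I_2}$ maps the charged current to minus its conjugate and leaves an isoscalar nucleus such as $^{16}$O invariant. For a selection which is also invariant, $\bar W^{\alpha\beta}=W^{\alpha\beta}$. Equation~(\ref{flip}) contains no $\epsilon$ term, and hence $\sigma_\mu^{\rm flip}=\bar\sigma_\mu^{\rm flip}$. On oxygen we obtain
\begin{equation}
\sigma_e(E,\xi)=\sigma_\mu(E+\lambda,\xi)-\bar\sigma_\mu^{\rm flip}(E+\lambda,\xi),
\label{nue}
\end{equation}
where $\sigma_\mu$ is summed over spins. Charge symmetry enters only through the subtracted term, which vanishes for $m\to0$.

Subtracting the antineutrino version of Eq.~(\ref{main}) gives a relation with no spin in it,
\begin{equation}
(\sigma_e-\bar\sigma_e)(E,\xi)=(\sigma_\mu-\bar\sigma_\mu)(E+\lambda,\xi).
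\end{equation}
This is an analogue for lepton flavour of the Paschos--Wolfenstein relation \cite{pw}.

For the two cross sections separately, the spin measurement cannot be avoided. Add to both $W$ and $\bar W$ the tensor
\begin{equation}
\Delta W^{\alpha\beta}=h(q)\Big(-g^{\alpha\beta}-\frac{2q^\alpha q^\beta}{m^2}\Big).
\end{equation}
A small $h$ preserves positivity wherever $W$ is positive definite. For a lepton of mass $m_\ell$ one has $-g^{\alpha\beta}L_{\alpha\beta}=2k\cdot k'$ and $q^\alpha q^\beta L_{\alpha\beta}=m_\ell^2\,k\cdot k'$. The spin-summed muon cross sections are therefore unchanged at all energies and in both polarities. However, $\sigma_e$ and $\bar\sigma_e$ change by $-hq^2/E$.

\subsection*{Calibration in the near detector}

In the muon rest frame $s=(0,-\hat{\mathbf n}_*)$, where $\hat{\mathbf n}_*$ is the beam direction in that frame. A pure boost gives
\begin{equation}
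\hat{\mathbf n}_*=\frac{m}{\kappa}\,\hat{\mathbf z}-\frac{\kappa+m}{\kappa\,(k'^0+m)}\,\mathbf k' .
\end{equation}
If a fraction $f$ of the $\mu^+$ with given $\xi$ is regular, their polarization $\mathbf P$ satisfies $\mathbf P\cdot\hat{\mathbf n}_*=1-2f$.

We model the stopping of the muon as an isotropic loss of polarization. The direction $\hat{\mathbf e}$ of the decay positron then has the distribution $(1+A\,\mathbf P\cdot\hat{\mathbf e})/4\pi$, where $A$ is one third of the retained fraction. About 60\% is retained in water \cite{musr}, so $A\simeq0.2$. Each event is given the weight
\begin{equation}
w=\frac12-\frac{3}{2A}\,\hat{\mathbf e}\cdot\hat{\mathbf n}_* .
\end{equation}
Using $\langle\hat{\mathbf e}\rangle=A\mathbf P/3$ and $\langle(\hat{\mathbf e}\cdot\hat{\mathbf n}_*)^2\rangle=1/3$, we find
\begin{equation}
\langle w\rangle=f,\qquad \langle w^2\rangle=f-\frac14+\frac{3}{4A^2}.
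\label{mom}
\end{equation}
Thus $w$ selects regular muons without bias, whatever the transverse polarization. The weight $1-w$ selects flipped muons.

Let $\bar\Phi_N$ and $\bar\Phi_F$ be the near and far fluxes multiplied by the exposures, and let $\bar P$ be the appearance probability. By Eq.~(\ref{main}), the weighted near rate $\bar M$ and the far signal $\bar R$ contain the same cross section:
\begin{equation}
\bar M(\xi)=\int dE\,\bar\Phi_N(E+\lambda)\,\bar\sigma_e(E,\xi),\qquad
\bar R(\xi)=\int dE\,\bar\Phi_F(E)\bar P(E)\,\bar\sigma_e(E,\xi).
\end{equation}
We predict the signal as $\bar R=T\bar M$, with $\bar M$ measured and the ratio $T$ calculated. For neutrinos the near rate follows from Eq.~(\ref{nue}). The flipped rate to be subtracted is measured in the antineutrino run, corrected for its hydrogen part and rescaled to the neutrino flux.

The overall flux normalization cancels in $T$. To see what else cancels, let the true cross section equal the modelled one times $r(\xi)[1+\eta(E,\xi)]$, with arbitrary $r>0$ and $|\eta|\le\eta_0<1$. The function $r$ drops out, and $T$ is multiplied by $(1+\langle\eta\rangle_F)/(1+\langle\eta\rangle_N)$. The averages are taken with the normalized model integrands of $\bar R$ and $\bar M$. If $D\le1$ is the total variation distance between these two distributions, then
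\begin{equation}
\Big|\frac{\delta T}{T}\Big|\le\frac{2\eta_0 D}{1-\eta_0}.
\label{shape}
\end{equation}
A known energy migration means $\eta_0=0$. Under this assumption the calibration removes an arbitrary error $r(\xi)$ in each polarity. The normalization pull of Refs.~\cite{ghosh,update} is the special case of constant $r$.

\subsection*{Size of the remaining errors}

\begin{table}[t]
\caption{Illustrative errors of the calibration, in per cent of the signal. The inputs are assumptions and have not been tested in a detector simulation.}
\label{budget}
\begin{center}
\begin{tabular}{llcc}
\hline
Source & Input & $\nu_e$ & $\bar\nu_e$\\
\hline
Statistics of $w$ & $N=3\times10^6$, $A=0.2$, $f\ge1/2$ & -- & 0.5\\
Analysing power & $\delta A/A=2\%$ & -- & 1.0\\
Subtracted term in Eq.~(\ref{nue}) & 10\% of the rate, known to 10\% & 1.0 & --\\
Region without muon data & 20\% of the signal, known to 5\% & 1.0 & 1.0\\
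\hline
Sum in quadrature & & 1.4 & 1.5\\
\hline
\end{tabular}
\end{center}
\end{table}

In Table~\ref{budget} we estimate the accuracy of the calibration. At 360 km the far detector selects 1482 $\bar\nu_\mu$ events per year, after oscillations \cite{update}. Scaling by mass and distance gives a factor $(0.42/538)(360/0.25)^2\simeq1600$ for the near detector, or about $1.2\times10^7$ events in five years. We keep $N=3\times10^6$ to allow for containment and tagging.

Equation~(\ref{mom}) gives $\langle w^2\rangle\le19.5$. The relative error of the weighted count is then at most $\sqrt{19.5/N}/f$, which is about 0.5\% for $f=1/2$. An error in $A$ gives $|\delta f/f|=|1-1/(2f)|\,|\delta A/A|$, which is at most half of $|\delta A/A|$ for $f\ge1/2$.

For the subtracted term we take the natural size $m^2/E^2\simeq0.1$. Its error covers the spin measurement, the hydrogen correction, the flux rescaling and the breaking of charge symmetry.

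Two regions lack usable muon data and keep the old 5\% error. In one, the muon is too close to the Cherenkov threshold. In the other, the shift exceeds the range of the beam. For example, $\lambda$ is 22 MeV for a 250 MeV electron at $90^\circ$, but it exceeds 300 MeV for a 300 MeV electron within $20^\circ$ of the beam.

The table omits detection efficiencies, the near-to-far flux ratio, wrong-sign contamination, and Coulomb and radiative corrections \cite{qed}. A total signal error of 2\% requires these to stay below 1.3\% together.

\subsection*{Sensitivity to CP violation}

\begin{table}[t]
\caption{Significance of CP violation for $\delta_{\rm CP}=-90^\circ$ after ten years, with errors $x$ on the signal and $2x$ on the background. The outer columns are the rounded values of Ref.~\cite{update}. The inner columns follow from them by Eq.~(\ref{conc}).}
\label{sens}
\begin{center}
\begin{tabular}{lccccc}
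\hline
$x$ & 5\% & 3\% & 2\% & 1.5\% & 1\%\\
\hline
360 km & $13\sigma$ & $\ge13.6\sigma$ & $\ge14.8\sigma$ & $\ge16.3\sigma$ & $20\sigma$\\
540 km & $10\sigma$ & $\ge10.6\sigma$ & $\ge11.8\sigma$ & $\ge13.4\sigma$ & $17\sigma$\\
\hline
\end{tabular}
\end{center}
\end{table}

Finally, we convert the smaller error into a sensitivity. Ref.~\cite{update} gives the significance for uncorrelated normalization errors $x$ on the signal samples and $2x$ on the backgrounds, and we keep this convention. With $x$ in per cent and $t=1/x^2$, the test statistic has the form
\begin{equation}
\chi^2(t)=\min\Big[\chi^2_{\rm stat}+t\sum\zeta_{\rm sig}^2+\frac t4\sum\zeta_{\rm bkg}^2\Big].
\end{equation}
The minimum runs over the pulls $\zeta$ and the CP conserving test parameters. For fixed values of these, the bracket is affine in $t$. A minimum of affine functions is concave, so for $1\le x\le5$
\begin{equation}
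\chi^2(t)\ \ge\ \chi^2(1/25)+\frac{t-1/25}{24/25}\,\big[\chi^2(1)-\chi^2(1/25)\big].
\label{conc}
\end{equation}
This step needs no Gaussian approximation and no knowledge of the spectra.

The resulting bounds are listed in Table~\ref{sens}. For instance, at 360 km and $x=2\%$ we get $\chi^2\ge169+(7/32)(400-169)=219.5$, which is $14.8\sigma$. For comparison, running for twenty years with $x=5\%$ gives $16\sigma$ at 360 km and $13\sigma$ at 540 km \cite{update}. Reaching $x=1.5\%$ is therefore worth about as much as doubling the run-time, or more.

\section{Summary and Conclusion}

We have shown that the electron-neutrino cross section equals the cross section of one muon spin state at a neutrino energy shifted by $m^2/2\kappa$. At lowest electroweak order this holds for any nucleus and any hadronic final state. With charge symmetry, the polarization of positive muons is sufficient for both $\nu_e$ and $\bar\nu_e$, whereas spin-summed muon data are not. For ESSnuSB this replaces the assumed flavour ratio by a measurement in the planned near detector, with no additional beam. If the total errors reach 2\% on the signal and 4\% on the background, the significance at $\delta_{\rm CP}=-90^\circ$ increases from $13\sigma$ ($10\sigma$) to at least $14.8\sigma$ ($11.8\sigma$) for the baseline of 360 km (540 km).

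These sensitivities are conditional. We have not shown that the detector can meet Table~\ref{budget} or the 4\% background error, and this needs a dedicated simulation. The flux shapes and the energy migration remain inputs, with Eq.~(\ref{shape}) bounding the effect of an error in the latter. The $20\sigma$ for a hypothetical 1\% error is the collaboration's result, and we do not exceed it. A smaller normalization error cannot worsen the precision on $\delta_{\rm CP}$ or the hierarchy and octant sensitivities, but we claim no new values for them.

\section*{References}
\begin{thebibliography}{99}
\bibitem{nufit} Esteban I {\it et al} 2020 {\it JHEP} {\bf 09} 178
\bibitem{ghosh} Ghosh M 2021 arXiv:2110.14276
\bibitem{update} Alekou A {\it et al} (ESSnuSB) 2021 {\it Eur. Phys. J.} C {\bf 81} 1130 (arXiv:2107.07585)
\bibitem{status} Ghosh M 2026 arXiv:2606.19391
\bibitem{atm} Aguilar J {\it et al} (ESSnuSB) 2026 arXiv:2603.02836
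\bibitem{cdr} Alekou A {\it et al} (ESSnuSB) 2022 arXiv:2206.01208
\bibitem{overview} Alekou A {\it et al} (ESSnuSB) 2023 arXiv:2303.17356
\bibitem{hms} Huber P, Mezzetto M and Schwetz T 2008 {\it JHEP} {\bf 03} 021
\bibitem{day} Day M and McFarland K S 2012 {\it Phys. Rev.} D {\bf 86} 053003
\bibitem{nik} Nikolakopoulos A {\it et al} 2019 arXiv:1901.08050
\bibitem{diem} Dieminger T {\it et al} 2023 arXiv:2301.08065
\bibitem{nustorm} Lu X 2026 arXiv:2611.27549
\bibitem{nuscope} Pinheiro J P and Urrea S 2026 arXiv:2604.20956
\bibitem{ml} Hackett D C, Isaacson J, Li S W, Tame-Narvaez K and Wagman M L 2026 arXiv:2610.30338
\bibitem{ks} Kleiss R and Stirling W J 1985 {\it Nucl. Phys.} B {\bf 262} 235
\bibitem{kln} Kuzmin K S, Lyubushkin V V and Naumov V A 2003 arXiv:hep-ph/0312107
\bibitem{valverde} Valverde M {\it et al} 2006 arXiv:nucl-th/0606042
\bibitem{charm} Jonker M {\it et al} 1979 {\it Phys. Lett.} B {\bf 86} 229
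\bibitem{sk} Kitagawa H {\it et al} (Super-Kamiokande) 2024 arXiv:2403.08619
\bibitem{pw} Paschos E A and Wolfenstein L 1973 {\it Phys. Rev.} D {\bf 7} 91
\bibitem{musr} Percival P W, Roduner E and Fischer H 1978 {\it Chem. Phys.} {\bf 32} 353
\bibitem{qed} Tomalak O {\it et al} 2021 arXiv:2105.07939
\end{thebibliography}

\end{document}
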